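# Load Condensation and Cascade Thresholds on Small-world Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taking the load of a node to be its squared entry in the principal eigenvector, we determine the load distribution of a Watts–Strogatz network of $N\to\infty$ nodes. One hub carries half of the load. Every node at distance $d\ge1$ from it carries $h^{-d}e^{O(d)}$, where $h\sim\ln N/\ln\ln N$. The cumulative load distribution is a power law with exponent $(1+o(1))\ln\mu/\ln\ln N$, where $\mu$ is the growth rate of neighbourhoods. With $\Lambda=\ln N\ln\ln N/\ln\mu$, the redundant capacity needed to prevent a cascade is $e^{-(1+o(1))\Lambda}$ for a fixed number of occasional damages and $e^{(1+o(1))\Lambda}$ for an attack on the hub. All results are proved.

---

An overloaded node of a communication or power network sheds its traffic onto other nodes, which may be overloaded in turn [1]. The spare capacity needed to stop such a cascade depends on how the load is spread and on how it moves when nodes are lost.

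For routers that do not know shortest paths, Yang, Zhou, Wang, Wang and Zhao [2] proposed the squared principal eigenvector of the adjacency matrix as the load. This is also the stationary law of the maximal entropy random walk [3]. On Watts–Strogatz (WS) networks [4] with $N=3000$ they found numerically a power law with exponent about $2.16$. They also found critical redundant capacities of $0.43$ for the removal of 30 random nodes and $0.54$ for the removal of the most loaded node.

Localization of the principal eigenvector on hubs has since been studied by cavity and random-matrix methods [5], and WS eigenvectors have been studied numerically [6]. The strongest rigorous results we know concern Erdős–Rényi graphs. Krivelevich and Sudakov found the largest eigenvalue [7]. Alt, Ducatez and Knowles proved exponential localization near the spectral edge for diverging mean degree [8]. Hiesmayr and McKenzie reached constant mean degree, where they determine the mass of the top eigenvectors at each fixed distance from a hub [9]. For WS networks, the local limit is known [10], as is the limiting spectral density at diverging degree [11]. None of these results gives the entry at a typical node. A cascade depends on exactly such entries, since it compares two very small loads at every node.

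In this Letter we bound the load from both sides at every node of a WS network of fixed mean degree. From these bounds we obtain the load exponent and both critical capacities. The three numbers of Ref. [2] turn out to be finite-size values: as $N\to\infty$ they tend to $1$, $0$ and $\infty$.

Consider a connected network $G$ with $N\ge2$ nodes. Let $\lambda=\lambda(G)$ be its largest adjacency eigenvalue and $\psi$ the positive unit eigenvector. The model of Ref. [2] has the following rules.

1. Node $v$ has load $\pi(v)=\psi(v)^2$ and capacity $(1+\delta)\pi(v)$.
2. A set $S$ of nodes is removed.
3. The loads are recomputed, with total one, from a nonnegative principal eigenvector of what remains. Any choice is allowed if it is not unique.
4. Every node whose load exceeds its capacity fails and is removed. Rules 3 and 4 are repeated until no node fails.

The critical capacity $\delta_c$ is the least $\delta$ for which no node fails. We write $d$ for graph distance and $B_r(x)$ for a ball.

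We use three standard facts. For a node set $X$ and $E>\lambda(G-X)$, let $W_E^X(x,v)$ be the sum of $E^{-n}$ over all walks from $x$ to $v$ with $n\ge1$ steps and no interior node in $X$. Let $\phi\ge0$ be an eigenvector of $G-S$ with eigenvalue $E$, where $S\subseteq X$. Solving the eigenvalue equation outside $X$ by a Neumann series gives

$$\phi(v)=\sum_{x\in X\setminus S}\phi(x)W_E^X(x,v),\qquad v\notin S.\tag{1}$$

For $x\in X$ and $v\notin X$, erasing loops gives Feenberg's expansion [12],

$$W_E^X(x,v)=\sum_\gamma\prod_{i=1}^n g_i(E),\qquad g_i(E)\le\frac1{E-\lambda(G-X)}.\tag{2}$$

The sum runs over self-avoiding paths $x=\gamma_0,\dots,\gamma_n=v$ with no interior node in $X$. The factor $g_i(E)$ is the diagonal resolvent entry at $\gamma_i$ of the network $G-X-\{\gamma_1,\dots,\gamma_{i-1}\}$. The formula also holds for $v\in X\setminus\{x\}$, with $g_n=1/E$. Finally, $E\phi(v)\ge\phi(u)$ for neighbours $u,v$, so

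$$\phi(v)\ge E^{-n}\phi(x)\tag{3}$$

whenever $G-S$ contains a path of $n$ edges from $x$ to $v$.

Our first result holds for every connected network.

**Theorem 1.** *Let $x_*$ be any node and $g=\lambda-\lambda(G-x_*)$.*

*(a) Let $S\ne\emptyset$ avoid $x_*$, and put $\kappa=N\lambda\pi(S)/g$. If $\delta\le\pi(S)$, all nodes fail. If $\kappa\le1/24$ and $\delta\ge24\kappa$, no node fails.*

*(b) Let $S=\{x_*\}$, and let $Q$ contain an end of every edge of $G-x_*$. If $(1+\delta)\pi(Q)<1/2$, no edge survives the cascade.*

*Proof.* (a) If $\delta\le\pi(S)$, the remaining capacity is at most $1-\pi(S)^2<1$. So some node fails at every step.

Now let $\kappa\le1/24$, and write $w_E(v)=W_E^{\{x_*\}}(x_*,v)$ for $v\ne x_*$. Each $g_i(E)$ in (2) is a positive combination of terms $1/(E-e)$ with $e\le\lambda-g$. Paths have fewer than $N$ edges, so

$$w_E(v)\le\Big(1-\frac{\lambda-E}{g}\Big)^{-N}w_\lambda(v),\qquad \lambda-g<E\le\lambda.\tag{4}$$

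The restriction of $\psi$, used as a test vector, shows that $\lambda'=\lambda(G-S)\ge\lambda-2\lambda\pi(S)=\lambda-2\kappa g/N$. Let $\phi$ be the unit principal eigenvector of $G-S$. By (1) and (4),

$$\frac{\phi(v)}{\phi(x_*)}\le w_{\lambda'}(v)\le\frac1{1-2\kappa}\,\frac{\psi(v)}{\psi(x_*)}.$$

It remains to compare the normalizations. An *excursion* $\eta$ is a closed walk from $x_*$ with no interior visit to $x_*$; let $|\eta|$ be its length. By (1), $\sum_\eta\lambda^{-|\eta|}=1$. Cutting at an interior node gives $\sum_{v\ne x_*}w_\lambda(v)^2=\sum_\eta(|\eta|-1)\lambda^{-|\eta|}$. Together these give Kac's formula $1/\pi(x_*)=\sum_\eta|\eta|\lambda^{-|\eta|}$. The same formula in $G-S$, with $\lambda'\le\lambda$, yields

$$\frac1{\phi(x_*)^2}\ge\frac1{\pi(x_*)}-\sum_{\eta\text{ meets }S}|\eta|\lambda^{-|\eta|}.$$

For $E=\lambda-g/(2N)$ we have $n\lambda^{-n}\le E^{-n}/\ln(\lambda/E)\le(2N\lambda/g)E^{-n}$. By (4), the last sum is therefore at most

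$$\frac{2N\lambda}{g}\sum_{v\in S}w_E(v)^2\le\frac{8\kappa}{\pi(x_*)}.$$

Hence $\phi(v)^2/\pi(v)\le(1-8\kappa)^{-1}(1-2\kappa)^{-2}\le1+24\kappa$ for every $v\notin S$.

(b) While an edge remains, the current eigenvector $\phi$ has eigenvalue $E>0$. Let $A$ be the current adjacency matrix and $I$ the set of remaining nodes outside $Q$, which is independent. As in Ref. [13],

$$E\|\phi_I\|^2=\phi_I^TA\phi_Q\le\phi^TA\phi_Q=E\|\phi_Q\|^2.$$

So $Q$ carries load at least $1/2$, and one of its nodes fails. ∎

Consider now the WS network, with $k\ge2$ and $0<p<1$ fixed. The nodes form the ring $\mathbb Z_N$. Each link $e=(i,i+j)$, $1\le j\le k$, has *source* $i$ and an independent uniform *target* $t_e$. Independently with probability $p$ it is rewired, which replaces the ring edge $\{i,i+j\}$ by the *chord* $\{i,t_e\}$. Loops and repeated edges are erased. Let $Y_v$ count the rewired links with target $v$, so that $\deg v\le2k+Y_v$.

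"With high probability" (w.h.p.) means with probability tending to one. The constants $c,C>0$ depend only on fixed parameters and may change from line to line.

The results also hold for the rule that forbids loops and repeated edges. Under that rule, until some $Y_v$ exceeds $N/3$, a link hits a given node with probability at most $2/N$. So $\max Y_v\le N/3$ w.h.p. On this event the likelihood ratio to our model is at most $\exp\big(C\sum_v(1+Y_v)/N\big)=O(1)$.

The growth rate $\mu$ is defined on the infinite line. Delete each link $(i,i+j)$ of $\mathbb Z$ with probability $p$. Let $s_v$ count the deleted links with source $v$, and let $\rho$ be the distance along kept links. With $z^\infty=0$, put

$$F_0=\mathbb E\sum_v z^{\rho(0,v)},\quad F_1=\mathbb E\sum_v s_vz^{\rho(0,v)},\quad F_2=\mathbb E\sum_v s_0(s_v-\mathbf 1_{v=0})z^{\rho(0,v)}.$$

All links across a given point of the line are deleted with positive probability, so cluster sizes have an exponential tail. The last node of a cluster has $s_v=k$, so $F_1(1)\ge2$. Thus the equation

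$$z\Big(F_1(z)+\sqrt{F_0(z)F_2(z)}\Big)=1\tag{5}$$

has a unique root in $(0,1)$, which we call $1/\mu$. Put

$$L=\ln\ln N,\qquad D=\ln N/\ln\mu,\qquad\Lambda=DL,\qquad q(y)=(kp)^y/y!.$$

Let $h$ be the largest integer with $Nq(h)\ge1$. Then $h\sim\ln N/L$ and $\ln h\sim L$.

**Theorem 2 (load distribution).** *W.h.p. $G$ is connected and has a node $x_*$ with the following properties.*

*(a) $\lambda^2=h+O(L)$ and $\lambda-\lambda(G-x_*)\ge h^{-2}$. The load of $x_*$ is $\frac12+o(1)$, and so is the total load of its neighbours. All other nodes together carry $O(L/h)$.*

*(b) For every $v\ne x_*$,*
$$(c/h)^{d(x_*,v)}\le\pi(v)\le(C/h)^{d(x_*,v)}.$$

*(c) Uniformly for $e^{-\Lambda}\le y\le e^{-L^7}$,*
$$\#\{v:\pi(v)\ge y\}=y^{-(1+o(1))\ln\mu/\ln\ln N}.$$
*All but $o(N)$ nodes have load $e^{-(1+o(1))\Lambda}$.*

The exponent in (c) is that of the cumulative distribution. In the histogram convention it corresponds to $1+(1+o(1))\ln\mu/\ln\ln N$.

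**Theorem 3 (occasional damages).** *Remove $m\ge1$ uniformly random nodes, where $m=N^{a+o(1)}$ and $0\le a<1$. For fixed $\varepsilon>0$, w.h.p. all nodes fail if $\delta\le e^{-(1-a+\varepsilon)\Lambda}$, and none fails if $\delta\ge e^{-(1-a-\varepsilon)\Lambda}$. In particular,*
$$\delta_c^{occ}=e^{-(1-a+o(1))\Lambda}.$$

**Theorem 4 (attacks).** *Remove $x_*$, and fix $\varepsilon>0$ and $0\le s<1$. W.h.p.:*

*(a) no node fails if $\delta\ge e^{(1+\varepsilon)\Lambda}$;*

*(b) at least $N^{1-s-\varepsilon}$ nodes fail in the first step if $\delta\le e^{s\Lambda}$;*

*(c) no edge survives the cascade if $\delta\le c\ln N/(\ln\ln N)^2$.*

*In particular,*
$$\delta_c^{attack}=e^{(1+o(1))\Lambda}.$$

The proofs begin with the structure around the hubs. Let $G^+$ be the multigraph containing both the ring edge and the chord of every link. It depends only on the targets. Let $Y_v^+$ count all links with target $v$. For a small fixed $\zeta>0$, put

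$$K=\{x:Y_x\ge(1-\zeta)h\},\qquad H=\{x:Y_x\ge h-L^2\},\qquad R=\lfloor\zeta\ln N\rfloor.$$

Let $U_x$ be the ball of radius $R$ around $x$ in $G^+$. Call $x$ *regular* if both of the following hold:

- every chord of $G^+[U_x]$ is a bridge of $G^+[U_x]$;
- every other node within $G^+$-distance $2R+1$ of $x$ has $G^+$-degree at most $h/(16k)$.

Orienting edges away from their sources writes an adjacency matrix as $M+M^T$, where $M$ has row sums at most $k$. Hence every subgraph $G'$ of $G$ with maximum degree $\Delta$ satisfies

$$\lambda(G')\le2\sqrt{k\Delta}.\tag{6}$$

**Lemma 1.** *For small enough $\zeta$, w.h.p.:*

*(a) $\max Y_v\le h+1$, at least two nodes have $Y_v\ge h-1$, and $|H|\le e^{L^4}$;*

*(b) for every $n$, $G$ has at most $N^2(8k)^n$ self-avoiding paths with $n$ edges;*

*(c) any two nodes have at most $4k+2$ common neighbours, and $\sum_{u\sim x}\deg u\le2\ln N$ for every $x$;*

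*(d) $\lambda(G-K)\le(1-\zeta/3)\sqrt h$;*

*(e) every node of $K$ is regular.*

*Proof.* We use two counting rules. First, a step in $G^+$ follows one of $2k$ ring edges, one of $k$ outgoing chords, or one of $kN$ chords backwards. Each backward chord has the required target with probability $1/N$. So the expected number of self-avoiding paths with $n$ edges from a given node is at most $(4k)^n$. There are at most $4^n$ rooted tree shapes with $n$ edges, so the corresponding bound for trees is $(16k)^n$.

Second, given a subgraph of $G^+$, the targets that it does not use remain independent. If $b$ of its chords have target $x$, then $Y_x\ge y$ has probability at most $q(y-b)$. For bounded $b$ and fixed $a>0$, the event $Y_x^+\ge ah$ has probability at most $N^{-a+o(1)}$. These union bounds multiply over distinct nodes.

(a) We have $Nq(h+2)\to0$ and $\mathbb E|H|\le e^{CL^3}$. The events $\{Y_v\ge h-1\}$ are negatively correlated, and their expected number is at least $ch$. Apply the Markov and Chebyshev inequalities.

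(b) Apply Markov's inequality and sum over $n$.

(c) All but $4k$ common neighbours of two nodes send chords to both. The expected number of pairs with three such neighbours is at most $N^5(k/N)^6\to0$.

For the second claim, reveal which links are rewired, the targets of the links of $x$, and which links have target $x$. This determines the neighbours of $x$, and by (a) we may assume there are at most $2h$ of them. The probability that $\ln N$ further links hit these neighbours is at most $(Ch/\ln N)^{\ln N}=o(1/N)$.

(d) We use the star decomposition of Ref. [7]. Fix a small $\eta>0$, and call a node heavy if its degree exceeds $\eta h$. Any $m$ heavy nodes within distance two of one node lie on a tree with at most $2m$ edges. The expected number of such trees is at most $N^{1-m\eta/2+o(1)}$. So w.h.p. every node has at most $C$ heavy nodes within distance two.

Split the edges of $G-K$ into three classes. Edges between heavy nodes have norm at most $C$. Edges between light nodes have norm at most $2\sqrt{k\eta h}$, by (6). For the heavy-by-light block $B$, the matrix $BB^T$ has diagonal entries at most $(1-\zeta)h+2k$, and by (c) its off-diagonal row sums are at most $C$. Adding the three norms proves (d) for small $\eta$.

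(e) Suppose a chord lies on a cycle in $G^+[U_x]$. Then it lies on a fundamental cycle of a breadth-first tree rooted at $x$. So there is a tree through $x$ with at most $2R$ edges, at most two of them at $x$, and a further chord between its nodes. The expected number of $x\in K$ with this property is at most $N^{\zeta+o(1)}(16k)^{2R}/N$. The expected number violating the degree condition is at most $N^{\zeta+o(1)}(4k)^{2R}N^{-1/(17k)}$. Both tend to zero for small $\zeta$. ∎

Distinct nodes of $K$ are thus more than $2R+1$ apart in $G^+$. Put $E_0=(1-\zeta/4)\sqrt h$. The next lemma controls tunnelling, including tunnelling through hubs that are almost in resonance.

**Lemma 2.** *Assume the conclusions of Lemma 1, and let $E_0\le E\le2h$.*

*(a) $W_E^K(x,v)\le(C/E)^{d(x,v)}$ for $x\in K$ and $v\ne x$.*

*(b) If $X\subseteq K$ and $E\ge\lambda(G-X)+h^{-2}$, then $W_E^X(x,v)\le(C/E)^{d(x,v)}$ for $x\in X$ and $v\notin X$.*

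*Proof.* (a) A self-avoiding path from $x$ to $v$ inside $U_x$ crosses exactly the bridges that separate $x$ from $v$, in a fixed order. Each step therefore has at most $2k+1$ choices. This bounds the number of paths with $n\le R$ edges by $(2k+1)^n$. For $n>R$, Lemma 1(b) gives $N^2(8k)^n\le C^n$. By Lemma 1(d), every factor in (2) is at most $C/E$. Sum over $n\ge d(x,v)$.

(b) Put $y_0=x$. Let $y_1$ be the first node of $K$ that the walk visits after its start. Let $y_2$ be the first node of $K$ after the last visit to $y_1$, and so on. The closed walks at $y_i$ in $G-X$ have total weight at most $Eh^2\le N$. Hence

$$W_E^X(x,v)\le\sum_{m\ge0}\ \sum_{y_1,\dots,y_m}\ \prod_{i=1}^m\big[NW_E^K(y_{i-1},y_i)\big]\,W_E^K(y_m,v).$$

Here the $y_i$ are distinct, and the last factor is read as $1$ if $y_m=v$. Since $d(y_{i-1},y_i)>2R$, enlarging $C$ in (a) bounds each bracket by $(2N)^{-1}(C/E)^{d(y_{i-1},y_i)}$. By the triangle inequality, the terms with a given $m$ sum to at most $2^{-m}(C/E)^{d(x,v)}$. ∎

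Define the local energy $E_x=\lambda(G[U_x])$, with nonnegative unit eigenvector $\phi_x$. Let $x$ be regular, with $(1-\zeta)h\le Y_x\le h+1$. By (6), $\lambda(G[U_x\setminus\{x\}])\le\sqrt h/2$. Also $\sqrt{Y_x}\le E_x\le2\sqrt h$. Apply (1) and (2) inside $U_x$ with $X=\{x\}$, and count paths as in Lemma 2(a). This gives

$$\phi_x(v)\le\phi_x(x)\,(C/\sqrt h)^{d^+(x,v)},\qquad\phi_x(x)\ge c,\tag{7}$$

where $d^+$ is the distance in $G^+$. The second bound follows from $\phi_x(x)^{-2}\le1+\deg x/(E_x-\sqrt h/2)^2$. Both bounds use only regularity and the value of $Y_x$.

**Lemma 3.** *Assume the conclusions of Lemma 1. Then $Y_x\le E_x^2\le Y_x+CL$ for $x\in K$. Moreover, for every $X\subseteq K$,*
$$\lambda(G-X)\le\max\Big\{E_0,\ \max_{x\in K\setminus X}E_x+N^{-c}\Big\}.$$

*Proof.* We have $E_x^2\phi_x(x)=\sum_{u\sim x}\sum_{v\sim u}\phi_x(v)$. The terms with $v=x$ give $\phi_x(x)\deg x$. A triangle at $x$ contains no chord, so at most $4k^2$ terms have $d^+(x,v)=1$. By (7) and Lemma 1(c), the remaining terms sum to at most $C\phi_x(x)\ln N/h$. This proves the first claim.

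Suppose $E=\lambda(G-X)>E_0$, with eigenvector $\phi\ge0$. Let $x$ maximize $\phi$ on $K\setminus X$. Then (1) and Lemma 2(a) give
$$1\le W_E^K(x,x)+N(C/E)^{2R}.$$
The walks in $W_E^K(x,x)$ with $n>2R$ steps contribute at most $\sum_{n>2R}2h\,\lambda(G-K)^{n-2}E^{-n}\le N^{-c}$. The others stay in $U_x$. By (1), the excursions from $x$ inside $U_x$ have total weight $1$ at energy $E_x$. If $E\ge E_x$, their weight at energy $E$ is at most $(E_x/E)^2$, since each has at least two steps. Hence $E\le E_x+N^{-c}$. ∎

As in Refs. [8,9], localization on a single hub requires a level spacing larger than the tunnelling. We obtain the spacing by switching ring edges.

**Lemma 4.** *W.h.p. the two largest values of $E_x$, $x\in H$, differ by at least $ch^{-3/2}$.*

*Proof.* Consider the event that $|H|\le e^{L^4}$ and every $x\in H$ is regular with $Y_x\le h+1$. For $x\in H$, let $\mathcal E_x$ consist of the links $e=(u-1,u)$, where $u$ is the source of a rewired link with target $x$.

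Chords in $U_x$ are bridges. So $|\mathcal E_x|=Y_x$, no chord joins $u-1$ to $u$, and $d^+(x,t_e)=3$. In particular $Y^+_{t_e}\le h/(16k)$. Switching any of these links between kept and rewired therefore changes neither $H$, nor the sets $\mathcal E_x$, nor the event under consideration.

That event is thus a disjoint union of cubes of configurations. On each cube the links of $\bigcup_x\mathcal E_x$ are kept independently with probability $1-p$, and everything else is fixed. The sets $U_x$ are disjoint, so the $E_x$ are independent on the cube.

We first show that keeping one more link raises $E_x$, by a quantitative form of the edge-shift argument of Ref. [14]. Suppose $e=(w,u)\in\mathcal E_x$ is rewired. Keeping it replaces the edge $\{w,t_e\}$ by $\{w,u\}$; call the new local adjacency matrix $A'$. By (3) and (7),
$$\sigma=\phi_x(u)-\phi_x(t_e)\ge ch^{-1/2}.$$
The test vector $f=\phi_x+(\sigma/E_x)\mathbf 1_w$ has $\|f\|\le2$ and
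$$f^T(A'-E_x)f=2\sigma\phi_x(w)+\sigma^2/E_x.$$
So $E_x$ increases by at least $g_0=ch^{-3/2}$.

Put $n=Y_x$. Generate the kept links of $\mathcal E_x$ as the first $Z$ links in a uniform random order, where $Z\sim\mathrm{Bin}(n,1-p)$ is independent of the order. Condition on this order and on $m_x=\max_{y\in H\setminus\{x\}}E_y$. Let $z_0$ be the least value of $Z$ giving $E_x\ge m_x$; if there is none, both events below are empty. Then
$$\{m_x\le E_x<m_x+g_0\}\subseteq\{Z=z_0\},\qquad\{Z>z_0\}\subseteq\{E_x>m_x\}.$$

Fix an integer $j\ge2$. There is $\beta>0$ such that $\mathbb P(Z=z+1)\ge(1-1/j)\mathbb P(Z=z)$ for all $z\le(1-p+\beta)n$. If $z_0\le(1-p+\beta/2)n$, it follows that $\mathbb P(Z=z_0)\le(4/j)\mathbb P(Z>z_0)$. Otherwise $\mathbb P(Z=z_0)\le e^{-\beta^2n/2}$, by Hoeffding's inequality.

The events $\{E_x>m_x\}$ are disjoint. Summing over $x\in H$, the probability of a spacing below $g_0$ is at most $4/j+e^{L^4-\beta^2h/4}$. Let $N\to\infty$ and then $j\to\infty$. ∎

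We next count the nodes at each distance from a hub. Branching approximations for small worlds go back to Barbour and Reinert [15], and the local structure used here is that of Ref. [10]. We need estimates that hold simultaneously around all candidate hubs.

For the next two lemmas, condition on which links are rewired, and call these links *stubs*. A *patch* is a connected component of the kept links, and $\rho$ is the distance inside patches. A stub belongs to the patch of its source. Patch sizes have an exponential tail, and events about patches of bounded size have finite-range dependence. The law of large numbers therefore gives the following w.h.p.

- There are $kpN+O(N^{2/3})$ stubs, and every patch has at least two.
- For some $\theta>0$, the average over nodes of $e^{\theta\cdot(\text{patch size})}$ is at most $C$. In particular, patches have at most $C\ln N$ nodes.
- For fixed $z<1$, the sums of $z^\rho$ over ordered node–node pairs, node–stub pairs and pairs of distinct stubs are $NF_0+o(N)$, $NF_1+o(N)$ and $NF_2+o(N)$. Patches larger than a fixed $b$ contribute a fraction that tends to zero as $b\to\infty$.

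Suppose the targets of some stubs are given, and at most four of them equal $x$. Then $x\in H$ has conditional probability at most $\bar q=e^{CL^3}/N$. For two such nodes the bound is $\bar q^{\,2}$.

**Lemma 5.** *Fix $z<1/\mu$ and $a,\varepsilon\in(0,1)$. W.h.p., for all distinct $x,y\in H$ and all $r$,*
$$|B_r(x)|\le e^{CL^3}z^{-r},\qquad d(x,y)\ge(1-\varepsilon)D,\qquad|B_{aD}(x)\cap B_{(1-\varepsilon)D}(y)|\le N^{a-\varepsilon/2}.$$

*Proof.* A *route* from $x$ to $v$ is a sequence of $m\ge0$ distinct stubs, each with a prescribed target and a direction of traversal, whose chords link $x$ to $v$ through $m+1$ segments inside patches. Its length is $m$ plus the $\rho$-lengths of the segments. It is present with probability $N^{-m}$. Every shortest path gives a present route of the same length, in which at most two stubs share a target.

Sum $z^{\text{length}}N^{-m}$ over all routes from $x$, with $v$ free. The first segment contributes at most $C\ln N$, and for $m\ge1$ the last contributes at most $CN$. An inner segment contributes $N(F_i+o(1))$, where $i$ is the number of its ends that are the source end of a chord. Summing over directions produces powers of the matrix

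$$z\begin{pmatrix}F_1&F_0\\F_2&F_1\end{pmatrix}+o(1).$$

By (5), its spectral radius is below one. Hence

$$\sum_{\text{routes from }x}z^{\text{length}}N^{-m}\le C\ln N.\tag{8}$$

It follows that
$$\mathbb E\sum_{x\in H}\sum_vz^{d(x,v)}\le CN\bar q\ln N,\qquad\mathbb E\sum_{x\ne y\in H}z^{d(x,y)}\le CN\bar q^{\,2}\ln N=N^{-1+o(1)}.$$
Markov's inequality gives the first claim. With $z$ close to $1/\mu$, it also gives the second.

For $v$ in the intersection, take shortest paths from $x$ and from $y$ to $v$. Stop the second path at its first node $w$ on the first. This gives two routes with no stub in common. Given the first route, there are at most $C\ln^2N$ choices of $w$. Apply (8) at $x$ and at $w$. The expected number of triples $(x,y,v)$ is then at most $N^{1+o(1)}\bar q^{\,2}z^{-(a+1-\varepsilon)D}$. For $z$ close to $1/\mu$ this is at most $N^{a-2\varepsilon/3}$, and Markov's inequality gives the third claim. ∎

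**Lemma 6.** *Fix $z\in(1/\mu,1)$. W.h.p. there are numbers $r(v)\le C\ln N$ such that, for all nodes $v,v'$ and integers $t\ge0$,*
$$|B_{r(v)+t+C}(v)|\ge c\min(z^{-t},N),\qquad d(v,v')\le r(v)+r(v')+\frac{\ln N}{\ln(1/z)}+C.$$
*Moreover, $r(v)\le L^4$ for all $v\in H$ and for all but $o(N)$ nodes.*

*Proof.* Start from the patch of $v$. Reveal the targets of two of its stubs, and repeat from each newly reached patch, for $J=\lceil3\log_2\ln N\rceil$ generations. Call a target in an already reached patch a collision. There are $O(\ln^3N)$ reveals, so two collisions occur with probability $o(1/N)$.

With at most one collision, the last generation has at least $\ln^2N$ patches. Choose one unrevealed stub in each, and call these the *seeds* of $v$. Let $r(v)$ be the largest distance from $v$ to a reached node, along revealed chords and kept links.

Each of the at most $2^J$ lines of descent meets $J$ patches through uniform targets. By the exponential moment bound, $r(v)$ exceeds the size of the patch of $v$ by more than $CL+u$ with probability at most $e^{-\theta u}$. So w.h.p. $r(v)\le C\ln N$ for all $v$, and
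$$\sum_v\mathbb P\big(r(v)>L^4\big)\le CNe^{-cL^4}.$$
With at most one collision, at most one revealed target equals $v$. Multiplying the last bound by $\bar q$ proves the claim about $H$.

Now reveal these initial explorations for two nodes $v,v'$. If they share a patch, then $d(v,v')\le r(v)+r(v')$. In either case, declare all their patches *used*. Fix a large $b$ and then a small $\gamma>0$. A patch is *available* if it is unused and has at most $b$ nodes.

We continue from $v$ by opening *ports*, which are stubs or nodes marked with a time. The seeds of $v$ are the initial ports, with time $0$. We always open a port with the least time $t$, as follows.

- For a stub port, reveal its target. If the target lies in an available patch, enter that patch there.
- For a node port $u$, test the stubs of each available patch in turn for target $u$. At the first success in a patch, enter it at the source of that stub.

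An entered patch becomes used. Its nodes and its unrevealed stubs become ports with time $t+1+\rho$, where $\rho$ is measured from the point of entry. A port with time $t$ is within distance $r(v)+t$ of $v$. We stop when $\gamma N$ patches have been used.

Before we stop, the unrevealed targets are independent. Each is uniform on the nodes for which it has not tested negative. So each hits a given unopened node with probability between $1/N$ and $2/N$.

Give a stub port the weight $\sqrt{F_0}\,z^t$ and a node port the weight $\sqrt{F_2}\,z^t$. Let $\Phi$ be the total weight of unopened ports. Opening a stub port or a node port creates, respectively, expected weight at least
$$z^{t+1}\big(F_1\sqrt{F_0}+F_0\sqrt{F_2}-\epsilon\big),\qquad z^{t+1}\big(F_2\sqrt{F_0}+F_1\sqrt{F_2}-\epsilon\big).$$
Here $\epsilon$ accounts for large and used patches, and is as small as we wish by the choice of $b$ and $\gamma$. Apart from $\epsilon$, each expression is the weight of the opened port multiplied by $z(F_1+\sqrt{F_0F_2})>1$.

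So $\Phi$ changes by $z^t\xi$, where $\xi\ge-C$ and, conditionally on the past, $\mathbb E\xi\ge c$. Also $\mathbb E\xi^2\le C$, because the gain is a sum of independent bounded nonnegative terms with bounded total mean. Since $e^{-y}\le1-y+y^2$ for $y\ge-1$, the process $e^{-\theta'\Phi}$ is a supermartingale for small $\theta'>0$. Hence $\Phi$ stays above half its initial value until we stop, except with probability $e^{-c\ln^2N}$.

On this event, for each $t$, one of two things happens. Either $\gamma N$ patches are used before any port with time at least $t$ is opened. Or, once all earlier ports are opened, at least $cz^{-t}$ ports remain, with times at most $t+b$. A node carries at most $k+1$ ports, so the bound on the ball follows in both cases.

For $t=\lceil\ln N/\ln(1/z)\rceil$ we have found $cN$ nodes within distance $r(v)+t+b$ of $v$. If the two initial explorations were disjoint, the seeds of $v'$ have never been tested. They all miss these nodes with probability at most $(1-c)^{\ln^2N}$. A union bound over $v,v'$ finishes the proof. ∎

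Let $z\to1/\mu$ in Lemmas 5 and 6. W.h.p. $G$ is connected with diameter $O(\ln N)$, and for all distinct $x,y\in H$,

$$\ln|B_r(x)|=(1+o(1))\,r\ln\mu\quad(L^5\le r\le D),\qquad d(x,y)=(1+o(1))D.\tag{9}$$

The upper bound on the ball also holds for $r>D$. For each $x\in H$, all but $o(N)$ nodes are at distance $(1+o(1))D$ from $x$.

*Proof of Theorem 2.* By Lemmas 1(a) and 3, at least two nodes have $E_x^2\ge h-1$, while $E_x^2\le h-L^2+CL$ on $K\setminus H$. So the two largest local energies belong to $H$. Let $x_*$ have the largest. Since $\lambda\ge E_{x_*}$, Lemmas 3 and 4 give
$$\lambda^2=h+O(L),\qquad\deg x_*=h+O(L),\qquad\lambda-\lambda(G-x_*)\ge h^{-2}.$$
Equation (1) and Lemma 2(b), with $X=\{x_*\}$, now give the upper bound in (b). In particular, $\psi(x)\le N^{-3}$ for every other $x\in K$.

Let $A_0$ be the adjacency matrix of $G-K$, and let $\chi_x$ be the indicator of the neighbours of $x$. Outside $K$ we have $\psi=(\lambda-A_0)^{-1}\sum_{x\in K}\psi(x)\chi_x$. Moreover,
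$$(\lambda-A_0)^{-1}\chi_{x_*}=\lambda^{-1}\chi_{x_*}+\lambda^{-1}(\lambda-A_0)^{-1}A_0\chi_{x_*}.$$
Lemma 1(c) gives $\|A_0\chi_{x_*}\|^2\le C\ln N$, and Lemma 1(d) gives $\|(\lambda-A_0)^{-1}\|\le C/\lambda$. Therefore
$$\big\|\psi-\psi(x_*)(\mathbf 1_{x_*}+\lambda^{-1}\chi_{x_*})\big\|^2\le C\ln N/h^2\le CL/h.$$
As $\deg x_*\sim\lambda^2$, this proves (a). The lower bound in (b) then follows from (3).

By (b), the set $\{v:\pi(v)\ge y\}$ lies between two balls around $x_*$, both of radius $(1+o(1))\ln(1/y)/L$. Equation (9) and the typical distance give (c). ∎

*Proof of Theorem 3.* The set $S$ meets a given set $B$ with probability at most $m|B|/N$, and misses it with probability at most $(1-|B|/N)^m$. By (9), w.h.p. $d(x_*,S)=(1-a+o(1))D$. For $a=0$, the upper bound on this distance comes from the typical distance. Since $m\le N=e^{o(\Lambda)}$, Theorem 2(b) gives
$$\pi(S)=e^{-(1-a+o(1))\Lambda}.$$
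By Theorem 2(a), $24\kappa\le N^2\pi(S)\to0$. Theorem 1(a) gives both claims. ∎

*Proof of Theorem 4.* Let $\phi\ge0$ be a unit principal eigenvector of $G-x_*$, with eigenvalue $E$. A second hub gives $E^2\ge h-1$, and Lemma 3 gives $\lambda(G-H)^2\le h-L^2/2$. So Lemma 2(b) applies with $X=H$. Together with (1) it gives

$$\phi(v)\le N\,(C/\sqrt h)^{d(x_v,v)}\max_{x\in H\setminus\{x_*\}}\phi(x),\tag{10}$$

where $x_v$ is a node of $H\setminus\{x_*\}$ nearest to $v$.

(a) All distances are $O(\ln N)$. So (10), Theorem 2(b) and (9) give
$$\frac{\phi(v)^2}{\pi(v)}\le N^Ch^{d(x_*,v)-d(x_v,v)}\le N^Ch^{d(x_*,x_v)}=e^{(1+o(1))\Lambda}.$$

(b) Since $\max\phi\ge N^{-1/2}$, (10) shows that some $x\in H\setminus\{x_*\}$ has $\phi(x)\ge N^{-3/2}$. Take $\varepsilon$ small enough that $a=1-s-2\varepsilon>0$. The ball $B_{aD}(x)$ avoids $x_*$. By (9) and Lemma 5, at least $N^{a-\varepsilon}$ of its nodes are farther than $(1-\varepsilon)D$ from $x_*$. For each such node, (3) and Theorem 2(b) give
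$$\frac{\phi(v)^2}{\pi(v)}\ge N^{-3}E^{-2aD}(h/C)^{(1-\varepsilon)D}=e^{(s+\varepsilon-o(1))\Lambda}>1+\delta.$$
All these nodes fail. Renaming $\varepsilon$ proves (b).

(c) Let $Q$ consist of the nodes at distance at least two from $x_*$, together with the $2k$ ring neighbours of $x_*$. Triangles at $x_*$ contain no chord, so $Q$ meets every edge of $G-x_*$. Theorem 2(a,b) gives $\pi(Q)\le CL/h$. Apply Theorem 1(b). ∎

In summary, the eigenvector load on a large WS network condenses on one hub and falls by a factor of order $\ln N/\ln\ln N$ per step, all the way to the most distant node. The resulting power law has an exponent that drifts to one, at a rate set by Eq. (5). For a fixed number of occasional damages, the critical capacity vanishes faster than any power of $N$. For an attack it grows faster than any power of $N$, and the two are reciprocal to leading exponential order. With any fixed redundancy, a large network survives occasional damages intact and loses every edge when its hub is removed.

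Two limitations remain. The asymptotics are governed by $\ln\ln N$ and are not numerical predictions for $N=3000$. Also, for attacks with $\delta$ between $c\ln N/(\ln\ln N)^2$ and $\delta_c^{attack}$, we bound the final size of the cascade only from below. The capacity at which a positive fraction of the nodes fails lies in this range, and we have not located it further.

---

[1] A. E. Motter and Y.-C. Lai, Phys. Rev. E **66**, 065102 (2002).

[2] H. Yang, T. Zhou, W. Wang, B. Wang and F. Zhao, *Load distribution on small-world networks*, arXiv:cond-mat/0509354.

[3] Z. Burda, J. Duda, J. M. Luck and B. Waclaw, Phys. Rev. Lett. **102**, 160602 (2009).

[4] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[5] Y. Kabashima and H. Takahashi, arXiv:1204.5534; T. Martin, X. Zhang and M. E. J. Newman, Phys. Rev. E **90**, 052808 (2014).

[6] I. J. Farkas, I. Derényi, A.-L. Barabási and T. Vicsek, Phys. Rev. E **64**, 026704 (2001); A. Mishra, J. N. Bandyopadhyay and S. Jalan, arXiv:2010.09024.

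[7] M. Krivelevich and B. Sudakov, Combin. Probab. Comput. **12**, 61 (2003).

[8] J. Alt, R. Ducatez and A. Knowles, Ann. Probab. **51**, 277 (2023); *Localized phase for the Erdős–Rényi graph*, arXiv:2305.16294.

[9] E. Hiesmayr and T. McKenzie, *The spectral edge of constant degree Erdős–Rényi graphs*, arXiv:2309.11007.

[10] Y. Alimohammadi, S. Işık and A. Saberi, *Local limits of small world networks*, arXiv:2501.11226.

[11] G. Meunier and S. O'Rourke, *Limiting spectral distribution for the adjacency matrix of the Watts–Strogatz random graph*, arXiv:2607.28817.

[12] E. Feenberg, Phys. Rev. **74**, 206 (1948).

[13] S. M. Cioabă, Electron. J. Linear Algebra **20**, 351 (2010).

[14] B. Wu, E. Xiao and Y. Hong, Linear Algebra Appl. **395**, 343 (2005).

[15] A. D. Barbour and G. Reinert, Random Struct. Algorithms **19**, 54 (2001).
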